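\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}

\newcommand{\M}{\mathcal{M}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\wta}{\mathrm{WTA}}
\newcommand{\val}{\mathrm{Val}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\eps}{\varepsilon}

\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]

\begin{document}
\title{The Price of a Single Prize:\\ Tight Bounds for Contests with Simple Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The organizer of a contest usually fixes its prizes with little knowledge of who might enter. How much does she lose by giving everything to the winner? We study this question for the \emph{simple} agents of Ghosh and Kleinberg: each of $n$ agents draws a quality and a participation cost from an arbitrary joint distribution, and decides only whether to enter. Ghosh and Kleinberg proved that the winner-take-all contest is a 3-approximation of the optimal contest for the expected quality of the best entry.

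We improve the factor to $4/3$, which is tight. We also give a formula for the exact worst-case ratio for every $n$; it converges to approximately $1.1367$ as the population grows. No other contest has any finite guarantee, so these ratios are the best that a fixed prize structure can achieve. The proof rests on a comparison lemma showing that, when any two contests are compared, homogeneous costs are the worst case. The method also handles stronger benchmarks and other objectives. The ratio of winner-take-all is exactly $2$ against all monotone ways of dividing the budget among the entrants, and exactly $3$ without monotonicity. For the sum of qualities, the best ratio of a fixed contest is exactly $1/(1-n^{-1/(n-1)})\sim n/\ln n$, and the best ratio of a lottery over contests is $\Theta(\log n)$.
\end{abstract}

\section{Introduction}
\label{s-intro}

Many competitions are won by work that the prizes did little to shape. A photographer already has her picture, and an expert already knows the answer to a posted question. In such settings the prizes determine \emph{who shows up}. The best way to divide them depends on how the quality of potential entries is related to the cost of submitting them, and this is something an organizer can rarely measure.

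A natural response is to ignore the population and offer a single prize. In this paper we ask exactly how much that response can cost.

\subsection{Contest design for simple agents}

Ghosh and Kleinberg~\cite{GK} model these settings with \emph{simple} agents. Each agent has a private quality $q$ and cost $c$, and enters if her expected prize covers her cost. A principal splits a fixed budget among the ranks. When all costs are equal, the optimal contest can be described completely, and it gives equal prizes to some number of top ranks~\cite{GK}.

When costs vary and are correlated with quality, no such description is known. The difficulty is that entry decisions interact. A change in the prizes may attract one group of agents, whose presence drives away a weaker group, whose absence attracts a third. For this setting, the main theorem of~\cite{GK} says that the winner-take-all contest obtains at least a third of the optimal expected maximum quality. That guarantee leaves room for a principal to triple her payoff by learning about the population. Can information really be worth so much?

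\subsection{Our contributions}

We show that it is worth much less. Let $\rho_n$ be the worst-case ratio, over all type distributions, between the expected maximum quality in the optimal contest and in the winner-take-all contest with $n$ agents. Our main result (Theorems~\ref{t-exact} and~\ref{t-main}) is that
\[
\rho_n=\max_{1\le j\le n}\ \sup_{0<p\le1}\
\frac{1-(1-p)^n}{1-\left(\frac1j\Pr[\Bin(n-1,p)<j]\right)^{n/(n-1)}}\ \le\ \frac43 ,
\]
with equality for $n=2$. As $n\to\infty$ the ratio converges to a constant $\rho_\infty\approx1.1367$, and the competitor that attains this limit awards five equal prizes (Proposition~\ref{p-limit}). In the large-population limit, a single prize therefore secures more than $87.9\%$ of the optimum. The guarantee holds separately at each quality level: for every $t$, winner-take-all is at least $1/\rho_n$ times as likely as any other contest to elicit an entry better than $t$.

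The proof compares two contests without solving for the equilibrium of either. Given a level $t$, we look at the lowest quality above $t$ at which some type enters the first contest and declines the second. At that quality the first contest offers the larger expected prize, which means that the second has already attracted many better entrants. From there down to $t$, the second contest attracts everyone that the first does. This argument reduces the comparison of \emph{any} two contests to the case of homogeneous costs (Theorem~\ref{t-reduction}), for a family of objectives that includes both the maximum and the sum.

We then strengthen the benchmark. A principal might redistribute unclaimed prizes, impose a minimum standard, or pay according to numerical scores. Against all such rules under which a better entry never earns less, the ratio of winner-take-all is exactly $2$. Against arbitrary anonymous rules it is exactly $3$ (Theorem~\ref{t-rules}).

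Finally, Ghosh and Kleinberg ask whether a detail-free contest, meaning one chosen without knowledge of the type distribution, can be approximately optimal for other objectives as well, such as the sum of qualities. We show that no constant factor is possible. We find the best factor exactly for a fixed contest, and up to a constant for a lottery over contests (\S\ref{s-objectives}).

\subsection{Related work}

The work closest to ours is~\cite{GK}, whose factor of $3$ is, to our knowledge, the best previous bound. Its proof separates agents with cost above and below half the budget, and treats the latter in the manner of Samuel-Cahn's prophet inequality~\cite{SC}. We use neither step. We do take from~\cite{GK} the model, the expected-prize function $c_\M$, the decomposition of a contest into simple contests, and the notion of a sub-equilibrium. Our comparison lemma is modeled on their sub-equilibrium lemma, which compares two strategies in one contest by a related continuity argument. The new feature is a quantitative comparison across different contests that loses nothing.

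Participation-only choices with a common cost appear earlier in Ghosh and Hummel~\cite{GH}. Later work on simple contests has mostly varied the information available to agents. In~\cite{LSR,SL}, an agent learns her quality only after deciding to enter. In Gersbach, Mamageishvili and Pitsuwan~\cite{GMP}, costs are private, there are no qualities, and the prize goes to a random successful entrant. The equal-sharing rule in our lower bounds in \S\ref{s-rules} is a special case of theirs. The upper bounds in that section use the easy direction of Border's characterization of interim allocations~\cite{Border}.

A much larger literature lets agents choose their effort; see, for example,~\cite{MS,EGG,GHS}. Within it, Chawla, Hartline and Sivan~\cite{CHS} prove prior-independent guarantees for a single prize under the best-entry objective. These results concern equilibria of all-pay auctions, and do not apply to binary choices with two-dimensional types.

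\section{Model}
\label{s-model}

We use the model of~\cite[\S4]{GK}, with money scaled so that the budget is $1$.

\medskip\noindent{\bf Agents.} There are $n\ge2$ risk-neutral agents, whose private types $(q,c)\in\mathbb R_+^2$ are drawn independently from a distribution $F$ that they all know. We assume that $F$ has a density and that $E[q]<\infty$. An agent who enters pays $c$ and submits an entry of quality $q$. An agent who stays out has utility $0$.

\medskip\noindent{\bf Contests.} A contest $\M$ pays $v_j$ to the entrant ranked $j$th by quality, where $v_1\ge\dots\ge v_n\ge0$ and $\sum_jv_j\le1$. If each opponent independently enters and outranks an agent with probability $p$, her expected prize is
\[
c_\M(p)=E\big[v_{1+\Bin(n-1,p)}\big]=\sum_{j=1}^nv_j\binom{n-1}{j-1}p^{j-1}(1-p)^{n-j}.
\]
This function is continuous, and it is non-increasing because the binomial distribution is stochastically increasing in $p$. The \emph{simple} contest $\M^j$ has $j$ prizes of size $1/j$. We write
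\[
g_j(p)=c_{\M^j}(p)=\tfrac1j\Pr[\Bin(n-1,p)<j].
\]
The winner-take-all contest is $\M^1$, with $g_1(p)=(1-p)^{n-1}$. Put $v_{n+1}=0$ and $w_j=j(v_j-v_{j+1})$. These weights are nonnegative, their sum is $\sum_j v_j\le 1$, and $c_\M=\sum_jw_jg_j$. Hence
\begin{equation}\label{e-mix}
c_\M(p)\le\max_{1\le j\le n}g_j(p).
\end{equation}

\medskip\noindent{\bf Strategies and equilibrium.} As in~\cite{GK}, all strategy profiles are symmetric. A strategy is a measurable map $\pi$ from types to $\{0,1\}$, where $1$ means entry. Its \emph{tail} is
\[
p_\pi(t)=\Pr_{(q,c)\sim F}[\,q>t,\ \pi(q,c)=1\,],\qquad t\ge0 .
\]
The tail is continuous, non-increasing, and tends to $0$ as $t\to\infty$. The value $p_\pi(0)$ is the probability of entry. The strategy is an \emph{equilibrium} of $\M$ if
\[
\pi(q,c)=1\iff c\le c_\M(p_\pi(q)),
\]
and a \emph{sub-equilibrium} if the forward implication holds. We use one result from~\cite[Appendix~B]{GK}: when $F$ has a density, every contest has an equilibrium, which is unique up to a null set of types.

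\medskip\noindent{\bf Objectives.} Let $q_{(k)}$ be the $k$th highest submitted quality, or $0$ if there are fewer than $k$ entries. An \emph{ordered objective} has the form $\sum_ka_kq_{(k)}$ with $a_1\ge\dots\ge a_n\ge0$ and $a_1>0$. The number of entries better than $t$ has distribution $\Bin(n,p_\pi(t))$, so the expected objective under $\pi$ is
\begin{equation}\label{e-val}
\val(\pi)=\int_0^\infty H(p_\pi(t))\,dt,\qquad\text{where}\quad H(p)=\sum_{k=1}^na_k\Pr[\Bin(n,p)\ge k].
\end{equation}
The derivative $H'(p)=nE[a_{1+\Bin(n-1,p)}]$ is nonnegative and non-increasing. Thus $H$ is non-decreasing and concave, with $H(0)=0$ and $H(p)>0$ for $p>0$. The \emph{sum objective} has $H(p)=np$. For the \emph{max objective} $q_{(1)}$, the function $H$ is
\[
h(p)=1-(1-p)^n .
\]

We write $\val(\M)$ for the value of the equilibrium of $\M$, and set $\opt=\sup_\M\val(\M)$ and $\wta=\val(\M^1)$. The \emph{approximation ratio} of $\M$ is the least $R\ge1$ such that $\opt\le R\cdot\val(\M)$ for every $F$, or $\infty$ if there is no such $R$.

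\section{Homogeneous costs are the worst case}
\label{s-compare}

Throughout this section we fix an ordered objective and its function $H$. We show that a worst-case comparison of two contests depends only on their expected-prize functions.

\subsection{Comparison lemma}

Suppose we want to show that a strategy $\sigma$ is nearly as good as a strategy $\pi$ at every quality level. The following lemma says that it is enough to check the levels at which $\sigma$ loses an entrant. It makes no reference to incentives.

\begin{lemma}[Comparison Lemma]\label{l-compare}
Let $\pi,\sigma$ be strategies and let $R\ge1$. Suppose that $H(p_\pi(q))\le R\,H(p_\sigma(q))$ for every type $(q,c)$ with $\pi(q,c)=1$ and $\sigma(q,c)=0$. Then $H(p_\pi(t))\le R\,H(p_\sigma(t))$ for every $t\ge0$.
\end{lemma}

\begin{proof}
Fix $t$. We may assume $p_\pi(t)>p_\sigma(t)$, since otherwise there is nothing to prove. Then the set
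\[
D=\{q>t:\ \pi(q,c)=1\text{ and }\sigma(q,c)=0\text{ for some }c\}
\]
is non-empty. Let $s=\inf D$, $x=p_\pi(s)$ and $y=p_\sigma(s)$. The hypothesis and continuity give $H(x)\le R\,H(y)$.

Let $d=p_\pi(t)-x\ge 0$. Every type with $t<q<s$ that enters under $\pi$ also enters under $\sigma$, and the event $q=s$ has probability zero. Therefore $p_\sigma(t)\ge y+d$. Since $x+d=p_\pi(t)>p_\sigma(t)$, it follows that $x>y$. Concavity now gives $H(x+d)-H(x)\le H(y+d)-H(y)$, so
\[
H(p_\pi(t))=H(x+d)\le R\,H(y)+\big[H(y+d)-H(y)\big]\le R\,H(y+d)\le R\,H(p_\sigma(t)).\qedhere
\]
\end{proof}

\subsection{Comparing two contests}

To see that Lemma~\ref{l-compare} gives tight bounds, we need to control entry when all costs lie in a known range.

\begin{lemma}\label{l-range}
Let $\sigma$ be an equilibrium of a contest $\M$, and let $x,y\in[0,1]$.
\begin{enumerate}
\item If $c\le c_\M(x)$ almost surely, then $p_\sigma(0)\ge x$.
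\item If $c>c_\M(y)$ almost surely, then $p_\sigma(0)\le y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, suppose $p_\sigma(0)<x$. Every type then expects a prize of at least $c_\M(x)$, so almost every type enters and $p_\sigma(0)=1$, a contradiction.

For the second part, suppose $p_\sigma(0)>y$. By continuity there is a $t$ with $y<p_\sigma(t)<p_\sigma(0)$. Types with $q\le t$ expect at most $c_\M(y)$, so almost none of them enter. This gives $p_\sigma(0)=p_\sigma(t)$, a contradiction.
\end{proof}

\begin{theorem}\label{t-reduction}
For any contests $\M,\M'$ and any $R\ge1$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\val(\M)\le R\cdot\val(\M')$ for every $F$.
\item[(b)] $H(x)\le R\,H(y)$ for all $x,y\in[0,1]$ with $c_{\M'}(y)<c_\M(x)$.
\item[(c)] For every $F$, every sub-equilibrium $\pi$ of $\M$, every equilibrium $\sigma$ of $\M'$ and every $t\ge0$, we have $H(p_\pi(t))\le R\,H(p_\sigma(t))$.
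\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a), and take $x,y$ as in (b). Let $q$ be uniform on $[1,1+\eps]$, and let $c$ be independent of $q$ and uniform on $(c_{\M'}(y),c_\M(x))$. By Lemma~\ref{l-range}, the probability of entry is at least $x$ in $\M$ and at most $y$ in $\M'$. So \eqref{e-val} gives $\val(\M)\ge H(x)$ and $\val(\M')\le(1+\eps)H(y)$. Letting $\eps\to0$ proves (b).

Assume (b). A type with $\pi(q,c)=1$ and $\sigma(q,c)=0$ satisfies
\[
c_{\M'}(p_\sigma(q))<c\le c_\M(p_\pi(q)).
\]
Hence the hypothesis of Lemma~\ref{l-compare} holds, and (c) follows. Finally, integrating (c) over $t$ gives (a).
\end{proof}

The cost interval in the first paragraph can be replaced by any subinterval, however short. This is the sense in which homogeneous costs are the worst case: neither variation in costs nor correlation with quality can widen the gap between two contests. Note also that the case $\M=\M'$, $R=1$, $H(p)=np$ recovers the sub-equilibrium lemma of~\cite{GK}.

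\section{Winner-take-all is a $4/3$-approximation}
\label{s-wta}

We now specialize to the max objective, and let $\rho_n$ denote the approximation ratio of $\M^1$. In this section we write $m=n-1$ and $b_k=\binom mkp^k(1-p)^{m-k}$.

\subsection{The exact ratio}

Theorem~\ref{t-reduction} removes the distribution from the problem, and \eqref{e-mix} reduces the choice of a competitor to the choice of an integer. For $1\le j\le n$ and $0<p\le1$, define
\[
\rho_{n,j}(p)=\frac{1-(1-p)^n}{1-g_j(p)^{n/(n-1)}} .
\]
The denominator is positive, and $\rho_{n,1}(p)=1$ for all $p$.

\begin{theorem}\label{t-exact}
For every $n\ge2$,
\[
\rho_n=\max_{1\le j\le n}\ \sup_{0<p\le1}\rho_{n,j}(p).
\]
Moreover, for every $F$ and $t\ge0$, the probability that $q_{(1)}>t$ in any sub-equilibrium of any contest is at most $\rho_n$ times the probability of the same event in the equilibrium of the winner-take-all contest.
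\end{theorem}

\begin{proof}
Apply Theorem~\ref{t-reduction} with $\M'=\M^1$ and $H=h$. If $c_\M(x)>0$, the infimum of $h(y)$ over all $y\in[0,1]$ with $(1-y)^m<c_\M(x)$ is $1-c_\M(x)^{n/m}$. Condition (b) is therefore equivalent to
\[
h(x)\le R\big(1-c_\M(x)^{n/m}\big)\qquad\text{for all }x\in(0,1].
\]
(When $c_\M(x)=0$, condition (b) is vacuous and this inequality is automatic.) By \eqref{e-mix}, the inequality holds for all contests if and only if it holds for all simple contests, that is, if and only if $R\ge\rho_{n,j}(x)$ for all $j$ and $x$. The formula follows from the equivalence of (a) and (b). The last assertion is (c), because $\Pr[q_{(1)}>t]=h(p_\pi(t))$ under strategy $\pi$.
\end{proof}

\subsection{The worst case over all populations}

Two elementary facts will let us bound the formula. The first removes the exponent $n/(n-1)$.

\begin{lemma}\label{l-exp}
Let $u,v\in[0,1]$ and $R\ge1$. If $1-u\le R(1-v)$, then $1-u^{n/m}\le R(1-v^{n/m})$. In particular, if $1-b_0\le R(1-g_j(p))$, then $\rho_{n,j}(p)\le R$.
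\end{lemma}

\begin{proof}
The function $\psi(z)=1-(1-z)^{n/m}$ is increasing and concave on $[0,1]$, and $\psi(0)=0$. Hence $\psi(1-v)\ge\psi((1-u)/R)\ge\psi(1-u)/R$.
\end{proof}

The second limits the chance of finishing just behind the winner.

\begin{lemma}\label{l-binom}
If $m\ge2$, then $b_1\le\frac12$. If $m\ge3$, then $b_1+b_2\le\frac34$.
\end{lemma}

\begin{proof}
The maximum of $b_1$ is attained at $p=1/m$ and equals $(1+\frac1{m-1})^{-(m-1)}$. This is at most $\frac12$ by Bernoulli's inequality.

Now let $m\ge3$. The case $p=1$ is trivial, so put $z=p/(1-p)$ and $r=z\sqrt{m(m-1)/6}$. Then $b_2=3r^2b_0$. Since $m^2\le\frac32m(m-1)$, we have $b_1=mzb_0\le3rb_0$. Since $6(m-2)^2-m(m-1)=(m-3)(5m-8)\ge0$, we have $(m-2)z\ge r$, and so $b_3=\frac13(m-2)zb_2\ge r^3b_0$. Using $1+r^3-r-r^2=(1-r)^2(1+r)\ge0$, we obtain
\[
b_1+b_2\le3(r+r^2)b_0\le3(1+r^3)b_0\le3(b_0+b_3)\le3(1-b_1-b_2).\qedhere
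\]
\end{proof}

We can now prove our main result.

\begin{theorem}\label{t-main}
For the max objective, every $n\ge2$ and every $F$,
\[
\opt\le\tfrac43\cdot\wta .
\]
The constant is the best possible: $\rho_2=\frac43$.
\end{theorem}

\begin{proof}
By Theorem~\ref{t-exact}, the upper bound amounts to $\rho_{n,j}(p)\le\frac43$ for $2\le j\le n$. This inequality is immediate whenever $g_j(p)^{n/m}\le\frac14$. That covers $j\ge4$, since $g_j\le1/j$. It also covers $j=n=2$ and $j=n=3$, where $g_j^{n/m}$ equals $\frac14$ and $3^{-3/2}$ respectively.

In the remaining cases $j\in\{2,3\}$ and $m\ge j$. Lemma~\ref{l-binom} gives, respectively,
\[
g_2(p)=\frac{b_0+b_1}2\le\frac{b_0}2+\frac14,\qquad
g_3(p)=\frac{b_0+b_1+b_2}3\le\frac{b_0}3+\frac14 .
\]
In both cases $1-g_j(p)\ge\frac34(1-b_0)$, and Lemma~\ref{l-exp} applies. For tightness, note that $\rho_{2,2}(1)=1/(1-\frac14)=\frac43$.
\end{proof}

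The tight instance is easy to describe.

\begin{example}
Let $n=2$, with $q$ uniform on $[1,1+\eps]$ and $c$ independent and uniform on $[\frac12-\eps,\frac12]$. Two prizes of $\frac12$ attract both agents, so $\opt\ge1$. Under a single prize, each agent enters with probability at most $\frac12+\eps$ by Lemma~\ref{l-range}. Hence $\wta\le(1+\eps)\big(1-(\frac12-\eps)^2\big)$, which tends to $\frac34$ as $\eps\to0$.
\end{example}

\subsection{Understanding the ratio in larger populations}

With three agents the ratio is already smaller. For $n=3$ and $j=2$ we have $(1-b_0)/(1-g_2(p))=(4p-2p^2)/(1+p^2)\le\sqrt5-1<1.237$. By Lemma~\ref{l-exp}, the maximum in Theorem~\ref{t-exact} is therefore attained at $j=3$, and $\rho_3=1/(1-3^{-3/2})\approx1.238$.

For large $n$ the number of stronger opponents is approximately Poisson, and the best competitor to winner-take-all turns out to have five prizes. The proof of the following proposition is in Appendix~\ref{a-limit}.

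\begin{proposition}\label{p-limit}
As $n\to\infty$, the ratio $\rho_n$ converges to
\[
\rho_\infty=\sup_{\lambda>0}\ \frac{e^\lambda-1}{e^\lambda-\frac15\left(1+\lambda+\frac{\lambda^2}2+\frac{\lambda^3}6+\frac{\lambda^4}{24}\right)},
\]
and $1.1366<\rho_\infty<1.1368$. For every $n\ge2$ we have $\dfrac1{\rho_n}\ge\dfrac1{\rho_\infty}-\dfrac7{2(n-1)}$.
\end{proposition}

\section{Stronger benchmarks and other objectives}
\label{s-extend}

So far the competitor has been a contest with fixed prizes, and the goal has been one good entry. We now relax each of these restrictions in turn.

\subsection{General prize rules}
\label{s-rules}

A contest with several prizes leaves money unspent when few agents enter. One might suspect that winner-take-all does well only because its competitors have this handicap. To test the suspicion, we keep the max objective and allow any division of the budget.

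\begin{definition}
A \emph{prize rule} assigns nonnegative payments to the entrants, with total at most $1$, as a measurable function of the submitted qualities that treats agents symmetrically. Non-entrants receive nothing. The rule is \emph{monotone} if an entrant's payment is non-decreasing in her own quality when the other entries are held fixed.
\end{definition}

Given a prize rule and a strategy $\pi$, let $r(q)$ be the expected payment to an entrant of quality $q$ whose opponents follow $\pi$. Equilibria and sub-equilibria are defined as before, with $r(q)$ in place of $c_\M(p_\pi(q))$. If the rule is monotone, then $r$ is non-decreasing. For $0<a\le1$, let
\[
\beta(a)=\frac{h(a)}{na}=\frac1a\int_0^a(1-s)^{n-1}\,ds .
\]
This is an entrant's expected share when the budget is divided equally and every agent enters with probability $a$. The next lemma says that only a small set of types can be offered a large expected payment.

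\begin{lemma}\label{l-border}
Let $A$ be a set of types of probability $a$, and let $y\in[0,1]$. If $\pi(q,c)=1$ and $r(q)\ge(1-y)^{n-1}$ for all $(q,c)\in A$, then $h(a)\le2h(y)$.
\end{lemma}

\begin{proof}
Assume $a>0$. The total payment to agents with types in $A$ is at most $1$, and it is $0$ when there are no such agents. Taking expectations, as in~\cite{Border}, gives $na(1-y)^{n-1}\le h(a)$. Since $(1-s)^{n-1}$ is convex,
\[
(1-y)^{n-1}\le\beta(a)\le\tfrac12\big(1+(1-a)^{n-1}\big).
\]
Thus $1-(1-a)^{n-1}\le2\big(1-(1-y)^{n-1}\big)$, and Lemma~\ref{l-exp} completes the proof.
\end{proof}

\begin{theorem}\label{t-rules}
For the max objective, every sub-equilibrium $\pi$ of a prize rule satisfies $\val(\pi)\le3\cdot\wta$. If the rule is monotone, then $\val(\pi)\le2\cdot\wta$. For every $n\ge2$, both constants are the best possible, even for equilibria.
\end{theorem}

\begin{proof}
Let $\sigma$ be the equilibrium of $\M^1$. Every type with $\pi(q,c)=1$ and $\sigma(q,c)=0$ satisfies
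\begin{equation}\label{e-lost}
r(q)\ge c>(1-p_\sigma(q))^{n-1}.
\end{equation}

Suppose first that the rule is monotone, and fix such a type. Let $A$ consist of the types with quality above $q$ that enter under $\pi$. Each of them expects at least $r(q)$, so \eqref{e-lost} and Lemma~\ref{l-border} give $h(p_\pi(q))\le2h(p_\sigma(q))$. Lemma~\ref{l-compare} extends this inequality to all quality levels, and integration gives the factor $2$.

For a general rule, fix $t$ and put $y=p_\sigma(t)$. Let $A$ consist of the types with quality above $t$ that enter under $\pi$ but not under $\sigma$, and let $a$ be its probability. By \eqref{e-lost}, $r(q)\ge(1-y)^{n-1}$ on $A$, so $h(a)\le2h(y)$. Since $p_\pi(t)\le y+a\le1$ and $h$ is subadditive, $h(p_\pi(t))\le h(y)+h(a)\le3h(y)$. Integration gives the factor $3$.

For the lower bounds, fix $\kappa\in(1,2)$ and let $a=\kappa y$. As $y\to0$,
\[
\beta(a)=1-\tfrac\kappa2(n-1)y+O(y^2),\qquad(1-y)^{n-1}=1-(n-1)y+O(y^2).
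\]
For all small $y>0$ we can therefore choose $0<\eta<(1-y)^{n-1}$ so that the interval
\[
I=\big((1-y)^{n-1},\ (1-n\eta)\beta(a)\big)
\]
is non-empty. We use three groups of types, each distributed uniformly on a rectangle: \emph{costly} types on $[1,1+\eps]\times I$, \emph{cheap} types on $(1+\eps,1+2\eps]\times[0,\eta]$, and \emph{idle} types on $[1,1+\eps]\times[2,3]$. Idle types never enter.

For monotone rules, let an agent be costly with probability $a$ and idle otherwise. Divide the budget equally among the entrants. Entering exactly when $c\le\beta(a)$ is an equilibrium, and its value is at least $h(a)$. Lemma~\ref{l-range} gives $\wta\le(1+\eps)h(y)$. The ratio is at least $h(\kappa y)/((1+\eps)h(y))$, which tends to $\kappa$ as $y,\eps\to0$.

For general rules, let an agent be costly with probability $a$, cheap with probability $y$, and idle otherwise. Pay $\eta$ for each entry of quality above $1+\eps$, and divide $1-n\eta$ equally among the other entries. This rule has an equilibrium in which all cheap and all costly types enter, with value at least $h(y+a)$. Under winner-take-all, every cheap type expects at least $(1-y)^{n-1}>\eta$ and enters. The costly types then expect at most $(1-y)^{n-1}$ and stay out. So $\wta\le(1+2\eps)h(y)$, and the resulting lower bound on the ratio tends to $1+\kappa$ as $y,\eps\to0$. Letting $\kappa\to2$ completes both proofs.
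\end{proof}

\subsection{Dependence on the objective}
\label{s-objectives}

We return to contests with fixed prizes. Could some other detail-free contest improve on winner-take-all, perhaps for a different objective? Theorem~\ref{t-reduction} gives a short answer.

\begin{theorem}\label{t-sum}
For every ordered objective and every $n\ge2$, winner-take-all is the only contest with a finite approximation ratio. For the sum objective, its ratio is exactly
\[
\frac1{1-n^{-1/(n-1)}}=(1+o(1))\,\frac n{\ln n}.
\]
\end{theorem}

\begin{proof}
Any contest $\M'\ne\M^1$ has $c_{\M'}(0)=v_1<1$, so $c_{\M'}(0)<g_1(x)$ for some $x>0$. Since $H(x)>0=H(0)$, condition (b) of Theorem~\ref{t-reduction} fails for $\M=\M^1$ and every $R$.

Let $m=n-1$ and $\delta=1-n^{-1/m}$. For $0\le k\le m$, Bernoulli's inequality gives $n^{k/m}=(1+m)^{k/m}\le1+k$. Every contest $\M$ therefore has $v_{k+1}\le1/(k+1)\le n^{-k/m}$, and
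\[
c_\M(x)\le\sum_{k=0}^m\binom mk\big(xn^{-1/m}\big)^k(1-x)^{m-k}=(1-\delta x)^m .
\]
Thus $g_1(y)<c_\M(x)$ implies $y>\delta x$, and hence $H(y)\ge\delta H(x)$ by concavity. By Theorem~\ref{t-reduction}, the ratio of $\M^1$ is at most $1/\delta$ for every ordered objective. Conversely, $g_1(y)<1/n=g_n(1)$ for every $y\in(\delta,1]$. For the sum objective, condition (b) with $\M=\M^n$ then forces $R\ge1/\delta$.
\end{proof}

A principal can do much better by drawing a contest from a lottery and announcing it before the agents decide. The value of a lottery is the expected value of the contest drawn, and its approximation ratio is defined as before. The standard device of guessing a power of two turns out to be optimal up to a constant factor, as we prove in Appendix~\ref{a-lottery}.

\begin{proposition}\label{p-lottery}
Let $L=\lfloor\log_2n\rfloor$. The uniform lottery over $\M^1,\M^2,\M^4,\dots,\M^{2^L}$ has approximation ratio at most $16(L+1)$ for every ordered objective. For the sum objective, every lottery over contests has approximation ratio at least $L/32$.
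\end{proposition}

\section{Discussion}

For a principal who wants one excellent entry, complete knowledge of the type distribution improves on a single prize by at most a third, and by less than $14\%$ in a sufficiently large population. She can gain more by changing the kind of mechanism she runs, for instance by sharing the whole budget among whoever enters, but even that gain is bounded. A principal who values every entry is in a different position: for her, the worst-case value of knowing the distribution grows without bound with $n$.

\subsection{Further directions}

\noindent{\bf Asymmetric populations.} Our results use the assumption that types are identically distributed, and some such assumption is needed. Consider two agents. With probability $\eps$ the first has quality in $(2,3)$ and cost in $(1-\frac\eps4,1)$, and otherwise her cost exceeds $1$. The second has quality in $(1,2)$ and cost in $(1-\eps,1-\frac\eps2)$. Under winner-take-all the first agent deters the second, and the value is at most $3\eps$. A single prize of $1-\frac\eps2$ attracts only the second agent, and has value at least $1$. Which weaker forms of symmetry suffice for a constant ratio?

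\medskip\noindent{\bf Lotteries for the max objective.} Theorem~\ref{t-sum} shows that no fixed contest improves on $\rho_n$, but it does not cover lotteries. We have not determined the best ratio that a detail-free lottery can achieve for the max objective.

\appendix

\section{Proofs from Section~\ref{s-wta}}
\label{a-limit}

\begin{proof}[Proof of Proposition~\ref{p-limit}]
For $j\ge2$ define
\[
\gamma_j(\lambda)=\frac{e^{-\lambda}}j\sum_{k=0}^{j-1}\frac{\lambda^k}{k!},\qquad
R_j=\sup_{\lambda>0}\frac{1-e^{-\lambda}}{1-\gamma_j(\lambda)},
\]
so that $\rho_\infty=R_5$. We first compare the numbers $R_j$, and then relate them to finite populations.

For $0<\alpha<1$, the inequality $R_j\le1/\alpha$ is equivalent to
\[
\Delta_j(\alpha):=\sup_{\lambda>0}\big(\gamma_j(\lambda)-\alpha e^{-\lambda}\big)\le1-\alpha .
\]
The function being maximized has derivative $e^{-\lambda}(\alpha-\lambda^{j-1}/j!)$. Its global maximum is therefore at $\lambda_j=(\alpha\,j!)^{1/(j-1)}$, and $\Delta_j(\alpha)$ is found by evaluating one explicit expression. For $\alpha=0.88$ the values, rounded to four places, are as follows.
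\[
\begin{array}{c|ccccccc}
j&2&3&4&5&6&7&8\\\hline
\lambda_j&1.7600&2.2978&2.7642&3.2056&3.6338&4.0534&4.4668\\
\Delta_j(0.88)&0.0860&0.1105&0.1195&0.1203&0.1167&0.1110&0.1044
\end{array}
\]
Hence $R_j\le1/0.88<1.1364$ for $2\le j\le8$ with $j\ne5$. For $j=5$, the same expression gives $\Delta_5(0.8798)>0.12025>1-0.8798$ and $\Delta_5(0.8797)<0.12028<1-0.8797$. Thus
\[
1.1366<1/0.8798<R_5\le1/0.8797<1.1368,
\]
and $R_j\le\rho_\infty$ for all $2\le j\le8$.

Next, let $m=n-1$ and $\alpha_n=1/\rho_\infty-7/(2m)$. We claim that $1/\rho_n\ge\alpha_n$, and we may assume $\alpha_n>0$. If $j=1$ or $j\ge9$, then $\rho_{n,j}(p)\le\frac98<\rho_\infty<1/\alpha_n$. So let $2\le j\le\min\{8,n\}$ and $0<p<1$; the case $p=1$ follows by continuity.

Put $\lambda=-m\ln(1-p)$, so that $b_0=e^{-\lambda}$. Throw $N$ balls independently and uniformly into $m$ bins, where $N$ is Poisson with mean $\lambda$. The bins are occupied independently, each with probability $p$. If fewer than $j$ bins are occupied, then either $N<j$, or $N\ge j$ and two of the first $j$ balls share a bin. Consequently
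\[
g_j(p)\le\gamma_j(\lambda)+\frac1j\cdot\Pr[N\ge j]\cdot\binom j2\frac1m\le\gamma_j(\lambda)+\frac7{2m}(1-e^{-\lambda}).
\]
Since $1-\gamma_j(\lambda)\ge(1-e^{-\lambda})/\rho_\infty$, we obtain $1-g_j(p)\ge\alpha_n(1-b_0)$. Lemma~\ref{l-exp} gives $\rho_{n,j}(p)\le1/\alpha_n$, which proves the claim. In particular, $\limsup_n\rho_n\le\rho_\infty$.

Finally, for fixed $\lambda>0$ the Poisson limit theorem gives $\rho_{n,5}(\lambda/n)\to(1-e^{-\lambda})/(1-\gamma_5(\lambda))$. Hence $\liminf_n\rho_n\ge\rho_\infty$.
\end{proof}

\section{Proofs from Section~\ref{s-extend}}
\label{a-lottery}

We need two estimates. Each polynomial $\binom{n-1}{j-1}p^{j-1}(1-p)^{n-j}$ has integral $1/n$ over $[0,1]$, and $c_\M$ is non-increasing. So every contest satisfies
\begin{equation}\label{e-area}
\int_0^1c_\M(p)\,dp\le\frac1n,\qquad\text{and}\qquad c_\M(p)\le\frac1{np}\quad\text{for }p>0.
\end{equation}
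Also, Markov's inequality gives $\Pr[\Bin(n-1,\frac j{2n})\ge j]\le\frac12$, so
\begin{equation}\label{e-markov}
g_j\Big(\frac j{2n}\Big)\ge\frac1{2j}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p-lottery}]
For the upper bound, let $\pi$ be the equilibrium of any contest $\M$, and let $\sigma_j$ be the equilibrium of $\M^j$. Fix $t$, and put $x=p_\pi(t)$, $\lambda=nx$ and $y_j=p_{\sigma_j}(t)$. We claim that $y_j\ge x/16$ for some power of two $j\le n$.

If $\lambda\le8$, take $j=1$. Theorems~\ref{t-exact} and~\ref{t-main} give
\[
ny_1\ge h(y_1)\ge\tfrac34h(x)\ge\tfrac34(1-e^{-\lambda})\ge\tfrac34\cdot\frac\lambda{1+\lambda}\ge\frac\lambda{12}.
\]
If $\lambda>8$, take the power of two with $\lambda/8<j\le\lambda/4$. If $y_j>j/(2n)$, the claim holds. Otherwise, by \eqref{e-markov}, every type with $q>t$ expects at least $1/(2j)$ in $\M^j$. Choose $s>t$ with $p_\pi(s)=x/2$. The types with $t<q\le s$ that enter $\M$ have probability $x/2$. By \eqref{e-area}, their costs are at most $c_\M(x/2)\le2/\lambda\le1/(2j)$. All of them therefore enter $\M^j$, so $y_j\ge x/2$, and the claim holds again.

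By the claim and concavity, $\sum_{i=0}^LH(y_{2^i})\ge H(x)/16$. Integrating over $t$ and dividing by $L+1$ proves the upper bound.

For the lower bound, let $F_i$ be the uniform distribution on $[1,2]\times(2^{-i-1},2^{-i})$, for $1\le i\le L$. Write $\val_i$ and $\opt_i$ for values of the sum objective under $F_i$. With $j=2^{i-1}$, inequality \eqref{e-markov} and Lemma~\ref{l-range} show that the probability of entry in $\M^j$ is at least $j/(2n)$. Hence $\opt_i\ge2^{i-2}$.

Now fix any contest $\M$, and let $z_i$ be the length of the interval $\{p\in[0,1]:c_\M(p)>2^{-i-1}\}$. Either $z_i=1$ or $c_\M(z_i)\le2^{-i-1}$. By Lemma~\ref{l-range}, the probability of entry under $F_i$ is at most $z_i$, so $\val_i(\M)\le2nz_i$. The rectangles $(0,z_i)\times(2^{-i-2},2^{-i-1})$ are disjoint and lie under the graph of $c_\M$, so \eqref{e-area} gives $\sum_i2^{-i-2}z_i\le1/n$. Therefore
\[
\sum_{i=1}^L\frac{\val_i(\M)}{\opt_i}\le32n\sum_{i=1}^L2^{-i-2}z_i\le32 .
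\]
This inequality is preserved when we average over a lottery. So for some $i$, the value of the lottery under $F_i$ is at most $(32/L)\cdot\opt_i$.
\end{proof}

\end{document}
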